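\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\Vol{{\rm Vol}\,}
\def\H{{\rm H}}

\begin{document}
\title[Hausdorff limits of submanifolds]{A short proof of the Aubry--Grosjean theorem on Hausdorff limits of submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubry and Grosjean described the Hausdorff limits of a weakly convergent sequence of Euclidean $m$-submanifolds under an $L^p$ bound on the mean curvature, $p\geqslant m-1$. We derive their theorem, in every dimension and codimension, from a single integration by parts formula. The proof needs no Sobolev inequality, no geodesic trees and no semicontinuity theorem for length.
\end{abstract}

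\maketitle

\section{Introduction}

We write $B_x(r)$ for the open ball of $\R^{n+1}$ with centre $x$ and radius $r$, and $U_r=\bigcup_{x\in U}B_x(r)$ for the open $r$-neighbourhood of a set $U$. The Hausdorff distance is $d_H$ and the $1$-dimensional Hausdorff measure is $m_1$. A \emph{submanifold} is a compact, connected $m$-manifold $M$ without boundary, together with an immersion $X:M\to\R^{n+1}$. We use the same letter for a point or subset of $M$ and for its image, and we set $v_M=\Vol M$. Following Aubry and Grosjean \cite{AG}, a sequence $(M_k)$ of such submanifolds \emph{converges weakly} to a closed set $Z\subset\R^{n+1}$ when some subsets $G_k\subset M_k$ satisfy
$$d_H(G_k,Z)\to0\qquad\text{and}\qquad\Vol(M_k\setminus G_k)/v_{M_k}\to0.$$

This notion ignores thin tubes attached to $M_k$, whereas the Hausdorff distance sees them. The main theorem of \cite{AG} bounds what such tubes can leave in the limit. It is applied there to hypersurfaces with large $\lambda_1$ or small extrinsic radius. Our purpose is to give it a short and self-contained proof.

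\subsection{Limit-set of a weakly convergent sequence}

Let $\H$ be the mean curvature vector, normalised so that $|\H|=1$ on the unit sphere, and let $\|\H\|_p^p=\frac1{v_M}\int_M|\H|^p$. When $m=1$, we read $|\H|^{m-1}$ as $1$.

\begin{theorem}[{\cite[Theorem 1.1]{AG}}]\label{Main}
Let $A>0$ and let $(M_k)$ be a sequence of $m$-submanifolds of $\R^{n+1}$ converging weakly to $Z$.

1) If $\int_{M_k}|\H|^{m-1}\leqslant A$ for all $k$, then $(M_k)$ has at least one limit point for $d_H$. Each limit point is a compact, connected set $Z\cup T$ with $m_1(T)\leqslant C(m)A$, where $C(m)$ depends only on $m$.

2) If $v_{M_k}\|\H\|_p^{m-1}\leqslant A$ for all $k$ and some $p\in(m-1,\infty]$, then $d_H(M_k,Z)\to0$.
\end{theorem}

We also recover the refinement noted in \cite{AG}: along any subsequence converging to $Z\cup T$, with $T$ taken disjoint from $Z$,
\begin{equation}\label{refined}
m_1(T)\leqslant C(m)\sup_{\varepsilon>0}\,\liminf_k\int_{M_k\setminus Z_\varepsilon}|\H|^{m-1}.
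\end{equation}

Connectedness and the absence of boundary are implicit in \cite{AG}, where they enter through Topping's diameter bound. Neither can be dropped, as one sees by adding a tiny distant sphere, or by attaching a thin finger to a flat domain.

\subsection{Balls crossed by a submanifold}

For a Borel set $U\subset\R^{n+1}$, the symbol $\int_U$ means integration over $X^{-1}(U)$ for the Riemannian measure $dv$. We set
$$V(U)=\int_U1,\qquad E(U)=\int_U|\H|^{m-1}.$$
We say that $M$ \emph{crosses} the ball $B_x(R)$ if it meets both $B_x(R/3)$ and $\R^{n+1}\setminus B_x(R)$. The next result says that crossing a ball with little volume costs an amount of curvature proportional to the radius. Theorem \ref{Main} will follow by counting disjoint balls.

\begin{theorem}\label{Cross}
There is a constant $K=K(m)\geqslant1$ such that every $m$-submanifold $M$ satisfies
\begin{equation}\label{volume}
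v_M^{1/m}\leqslant K\int_M|\H|^{m-1}
\end{equation}
and, for every ball $B$ of radius $R$ crossed by $M$,
\begin{equation}\label{cross}
R\leqslant K\max\bigl(V(B)^{1/m},E(B)\bigr).
\end{equation}
\end{theorem}

The proof of Theorem \ref{Main} in \cite{AG} starts from a lemma of Topping \cite{To1}, which comes from the Michael--Simon Sobolev inequality \cite{MiSi} through a differential inequality for the volume of geodesic balls. That lemma and Wiener's covering lemma are used to grow geodesic trees in $M_k$, one branch at a time. Topping's diameter bound then provides a limit, and Go\l\k{a}b's semicontinuity theorem \cite[Theorem 3.18]{Fa} controls its length. None of these results is used below. We need only Formula \eqref{ibp}, H\"older's inequality, Fubini's theorem, a covering of a segment by intervals, and Blaschke's selection theorem.

The inequalities of Theorem \ref{Cross} are known in substance. The first follows from \cite{MiSi}. The second is a local form of Topping's bound, and is essentially a case of the oscillation estimate that Menne and Scharrer obtain within varifold theory \cite[Corollary 1]{MeSc}. We borrow from \cite{To1} the plan of finding a scale at which curvature concentrates and then covering. As in \cite{MeSc}, we work on the range of a Lipschitz function rather than along a geodesic. For surfaces in $\R^3$, the sharp extrinsic diameter bound has recently been found by Topping \cite{To2} and Miura \cite{Mi}, with methods particular to that case. We do not seek sharp constants.

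Our substitute for the Sobolev inequality is modelled on an argument of L.~Simon for surfaces, presented and extended in \cite{To1}, in which two radial estimates are combined by Fubini's theorem. The point here is that, for the exponent $m-1$, this argument works in every dimension once the second estimate is replaced by a Hardy inequality. Taken separately, both estimates are known: \eqref{mono} is a form of the monotonicity formula \cite{Al,MiSi}, and \eqref{hardy} is a variant of the Hardy inequalities of \cite{Ca}, \cite[Theorem 3.1]{CM} and \cite[Proposition 3.2]{MR}. The final count is a standard packing argument. An analogue for surfaces of bounded Willmore energy, where each point of the limit outside the support of the limit measure costs a fixed energy, appears in \cite[Section 2.3]{Wo}.

\medskip
Section \ref{estimates} contains the radial estimates and their consequence at a single scale. Theorem \ref{Cross} is deduced in Section \ref{crossing}, and Theorem \ref{Main} in Section \ref{limit}. In what follows, $\omega_m$ is the volume of the unit ball of $\R^m$ and
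$$\delta=\frac{\omega_m}{(36m)^m}<\min(1,\omega_m).$$
We shall obtain $K=36/\delta$ and $C(m)=4K$.

\section{Some integral estimates on submanifolds}\label{estimates}

In this section $m\geqslant2$. We fix $r>0$ and set $h=|\H|+\frac1r$.

Let $x\in M$ and $\rho=|X-x|$. Since $M$ is compact and is locally a graph over its tangent space, $\rho^{1-m}$ is integrable and
\begin{equation}\label{density}
\liminf_{s\to0}s^{-m}V\bigl(B_x(s)\bigr)\geqslant\omega_m.
\end{equation}
On $M$ we have ${\rm div}\,\nabla(\rho^2/2)=m+m\langle\H,X-x\rangle$. Integrating by parts against a Lipschitz function $f$ gives
\begin{equation}\label{ibp}
\int_M\bigl(mf+\langle\nabla f,X-x\rangle\bigr)=-m\int_Mf\,\langle\H,X-x\rangle.
\end{equation}

\begin{lemma}\label{radial}
For every $x\in M$, we have
\begin{align}
\omega_m&\leqslant\int_{B_x(r)}h\,\rho^{1-m},\label{mono}\\
\int_{B_x(r)}\rho^{1-m}&\leqslant m^{m-1}\int_{B_x(r)}h^{m-1}.\label{hardy}
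\end{align}
\end{lemma}

\begin{proof}
Let $a\in\{m-1,m\}$ and $0<s<r$, and take $f=\bigl(\max(\rho,s)^{-a}-r^{-a}\bigr)_+$ in \eqref{ibp}. Where $s<\rho<r$ we have $\langle\nabla f,X-x\rangle=-a\rho^{-a}|\nabla\rho|^2\geqslant-a\rho^{-a}$, and $\nabla f=0$ almost everywhere else. Since $0\leqslant f\leqslant\rho^{-a}$ and $a\geqslant1$, we obtain
$$\frac{m\,V(B_x(s))}{s^a}+(m-a)\int_{B_x(r)\setminus B_x(s)}\rho^{-a}\leqslant m\int_{B_x(r)}\bigl(|\H|\rho^{1-a}+r^{-a}\bigr)\leqslant m\int_{B_x(r)}h\,\rho^{1-a}.$$
Let $s\to0$. For $a=m$, this gives \eqref{mono} by \eqref{density}. For $a=m-1$, together with H\"older's inequality, it shows that the finite number $P=\int_{B_x(r)}\rho^{1-m}$ satisfies
$$P\leqslant m\int_{B_x(r)}h\,\rho^{2-m}\leqslant m\Bigl(\int_{B_x(r)}h^{m-1}\Bigr)^{\frac1{m-1}}P^{\frac{m-2}{m-1}},$$
which is \eqref{hardy}.
\end{proof}

\begin{lemma}\label{scale}
Let $U\subset\R^{n+1}$ be open. If $V(U)\geqslant\delta r^m$ and $V(U_{2r})\leqslant\delta(3r)^m$, then $E(U_{2r})\geqslant\delta r$.
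\end{lemma}

\begin{proof}
We integrate \eqref{mono} over $X^{-1}(U)$, exchange the two integrals, and bound the inner one by \eqref{hardy}:
$$\omega_mV(U)\leqslant\int_{U_r}h(y)\Bigl(\int_{B_y(r)}\frac{dv(x)}{|x-y|^{m-1}}\Bigr)dv(y)\leqslant m^{m-1}\Bigl(\int_{U_r}h\Bigr)\Bigl(\int_{U_{2r}}h^{m-1}\Bigr).$$
As $rh\geqslant1$, we have $h\leqslant r^{m-2}h^{m-1}$, and therefore
\begin{equation}\label{quadratic}
\omega_m\frac{V(U)}{r^m}\leqslant m^{m-1}\Bigl(\frac1r\int_{U_{2r}}h^{m-1}\Bigr)^2.
\end{equation}
Suppose that $E(U_{2r})<\delta r$. Then
$$\frac1r\int_{U_{2r}}h^{m-1}\leqslant2^{m-2}\Bigl(\frac{E(U_{2r})}r+\frac{V(U_{2r})}{r^m}\Bigr)\leqslant2^{m-2}(1+3^m)\delta\leqslant6^m\delta.$$
So \eqref{quadratic} gives $\omega_m\delta\leqslant m^{m-1}36^m\delta^2=\omega_m\delta/m$, a contradiction.
\end{proof}

\section{Proof of Inequalities \eqref{volume} and \eqref{cross}}\label{crossing}

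If $m=1$, then $E=V$, and a curve crossing $B$ has length at least $2R/3$ in $B$. Both inequalities follow, so we assume $m\geqslant2$.

To get \eqref{volume}, apply Lemma \ref{scale} with $U=\R^{n+1}$ and $r=(v_M/\delta)^{1/m}$. It gives $\int_M|\H|^{m-1}\geqslant\delta r\geqslant\delta v_M^{1/m}$.

Now let $M$ cross $B=B_x(R)$. We may assume that $V(B)\leqslant\delta(R/3)^m$, since otherwise $R\leqslant3\delta^{-1/m}V(B)^{1/m}$ and \eqref{cross} holds. For $t\in[R/3,2R/3]$ and $0<r\leqslant R/3$, consider the shell
$$S(t,r)=\{z\in\R^{n+1}:\ t-r<|z-x|<t+r\}\subset B.$$
Being connected, $M$ has a point $y$ with $|y-x|=t$, and $S(t,r)$ contains $B_y(r)$. As $\delta<\omega_m$, \eqref{density} shows that $V(S(t,r))\geqslant\delta r^m$ for all small $r$. Let $r_t$ be the first term of the sequence $R/9,R/27,R/81,\dots$ for which this inequality holds. Then
$$V\bigl(S(t,3r_t)\bigr)\leqslant\delta(3r_t)^m,$$
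by the assumption on $V(B)$ if $r_t=R/9$, and by the choice of $r_t$ otherwise. The $2r_t$-neighbourhood of $S(t,r_t)$ is $S(t,3r_t)$, so Lemma \ref{scale} gives
$$E\bigl(S(t,3r_t)\bigr)\geqslant\delta r_t.$$

The intervals $(t-3r_t,t+3r_t)$ cover the segment $[R/3,2R/3]$. Choose a minimal finite subcover, with centres $t_i$. No point lies in three of its intervals, because among three intervals with a common point, one is contained in the union of the other two. Hence no point of $B$ lies in three of the shells $S(t_i,3r_{t_i})$, and
$$\frac R3\leqslant\sum_i6r_{t_i}\leqslant\frac6\delta\sum_iE\bigl(S(t_i,3r_{t_i})\bigr)\leqslant\frac{12}\delta E(B).$$
This proves \eqref{cross} with $K=36/\delta$.\qed

\section{Proof of Theorem \ref{Main}}\label{limit}

We write $V_k$ and $E_k$ for the measures $V$ and $E$ of $M_k$. In both cases of the theorem we have $\int_{M_k}|\H|^{m-1}\leqslant A$, by H\"older's inequality in case 2).

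\subsection{Existence of limit points}

By \eqref{volume}, $v_{M_k}\leqslant(KA)^m$. If $x,y\in M_k$ and $|x-y|>0$, then $M_k$ crosses $B_x(|x-y|)$, so $|x-y|\leqslant K^2A$ by \eqref{cross}. Since $d_H(G_k,Z)\to0$, the set $Z$ is bounded and all the $M_k$ lie in a fixed closed ball. By Blaschke's selection theorem (see \cite{Fa}), the non-empty compact subsets of such a ball form a compact space for $d_H$. So $(M_k)$ has limit points.

Let $L$ be one of them, and pass to a subsequence converging to $L$. The compact set $L$ contains $Z$, because $G_k\subset M_k$. It is connected, because a splitting of $L$ into two disjoint non-empty compact sets would split $M_k$ for large $k$. We set $T=L\setminus Z$.

\subsection{Counting disjoint balls}

Fix $0<r<\varepsilon$ and set $W=\R^{n+1}\setminus Z_\varepsilon$. For large $k$ we have $\emptyset\neq G_k\subset Z_\varepsilon$. Hence $V_k(W)/v_{M_k}\to0$, and $V_k(W)\to0$ since the volumes are bounded.

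Let $x_1,\dots,x_N$ be a maximal family of points of the compact set $L\setminus Z_{2\varepsilon}$ with mutual distances at least $2r$. The balls $B_{x_i}(r)$ are disjoint and contained in $W$. For large $k$, $M_k$ crosses each of them, since $x_i\in L$ and $M_k$ meets $Z_\varepsilon$. For large $k$ we also have $KV_k(W)^{1/m}<r$, so \eqref{cross} gives $r\leqslant KE_k(B_{x_i}(r))$. Summing over $i$, we get
\begin{equation}\label{count}
Nr\leqslant K\liminf_kE_k(W).
\end{equation}

By maximality, the $N$ balls $B_{x_i}(2r)$, of diameter $4r$, cover $L\setminus Z_{2\varepsilon}$. Letting $r\to0$, the definition of $m_1$ yields
$$m_1(L\setminus Z_{2\varepsilon})\leqslant4K\liminf_kE_k(W)\leqslant4KA.$$
Since $Z$ is closed, the sets $L\setminus Z_{2\varepsilon}$ increase to $T$ as $\varepsilon$ decreases to $0$. This proves 1) and \eqref{refined} with $C(m)=4K$.

In case 2), H\"older's inequality gives
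$$E_k(W)\leqslant v_{M_k}\|\H\|_p^{m-1}\Bigl(\frac{V_k(W)}{v_{M_k}}\Bigr)^{1-\frac{m-1}p}\longrightarrow0.$$
Then \eqref{count} forces $N=0$, that is, $L\subset Z_{2\varepsilon}$. As $\varepsilon$ is arbitrary, $L=Z$. The original sequence lies in a compact metric space and has $Z$ as its only limit point, so $d_H(M_k,Z)\to0$.\qed

\end{document}
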